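\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A sharp Sharkovskii theorem for multidimensional maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider all continuous self-maps of cylinders $I\times B$, of any dimension, which send each fibre $\{x\}\times B$ into a prescribed slab. We prove that the periods common to these maps always form a tail of the Sharkovskii order. No attracting orbit and no smallness of the slabs is assumed. For continuously varying slabs, period $n$ is common to all the maps if and only if $n$ one-sided inequalities hold on $n$ suitably chosen fibres.

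As an application, we find the exact size of the multidimensional perturbations under which an interval map keeps a given period. It is the same in all dimensions $N\geq 2$, and it can be smaller than in dimension one. We also obtain a sharp lower bound for the topological entropy.
\end{abstract}

\maketitle

\section{Introduction}

Our starting point is the classical theorem on coexistence of periods.

\begin{theorem}[Sharkovskii \cite{Sh}]\label{th:shar}
Order the positive integers as follows:
\[
3\triangleleft 5\triangleleft 7\triangleleft\dots\triangleleft 2\cdot3\triangleleft 2\cdot 5\triangleleft\dots\triangleleft 2^2\cdot 3\triangleleft 2^2\cdot 5\triangleleft\dots\triangleleft 2^2\triangleleft 2\triangleleft 1 .
\]
A continuous interval map with an $n$-periodic point has an $m$-periodic point whenever $n\triangleleft m$.
\end{theorem}

In higher dimensions this is false, and one asks how much one-dimensional information about a map is needed to recover it. Zgliczy\'nski \cite{Z1,Z2} proved that the periods $m\triangleright n$ survive all sufficiently small multidimensional perturbations of an interval map. The same holds for the periods forced by a pattern \cite{LZ}, and the entropy is lower semicontinuous under such perturbations \cite{MZ}. These theorems do not determine the admissible size of the perturbation. Gierzkiewicz and Zgliczy\'nski \cite{GZ} found a hypothesis which can be checked for a given self-map of a cylinder $I\times B$. They require a \emph{contracting grid}, that is, $n$ disjoint slabs $C_i\times B$, each mapped into the interior of the next one, cyclically. Gierzkiewicz and Szczelina \cite{GS} extended this to compact maps in Banach spaces. The condition is sufficient but not necessary, and it depends on the presence of an attracting cycle of slabs.

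We replace it by a necessary and sufficient condition. Fix a nondegenerate compact interval $I$. A \emph{cylinder map} is a continuous map $F=(F_1,F_2):I\times B\to I\times B$, where $B$ is any nonempty compact convex subset of a Banach space. It is \emph{planar} if $B$ is an interval. (A map with relatively compact image and $B$ only closed and convex is covered too: replace $B$ by the closed convex hull of the image of $F_2$.)

\begin{definition}
An \emph{enclosure} is any family $U=(U(x))_{x\in I}$ of convex subsets of $\R$. It \emph{encloses} $F$ if $F_1(x,y)\in U(x)$ for all $(x,y)$. It \emph{forces} $n$ if every cylinder map which it encloses has an $n$-periodic point. A \emph{tube} is an enclosure $\Phi(x)=[\ell(x),u(x)]$ with continuous $\ell,u:I\to I$, $\ell\le u$. We put $\Phi_\eps(x)=[\ell(x)-\eps,u(x)+\eps]$.
\end{definition}

Each cylinder map has its own tube $\Phi^F(x)=F_1(\{x\}\times B)$, which lies in every enclosure of $F$. A contracting grid is one example of an enclosure forcing $n$.

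\begin{definition}\label{def:pin}
Let $k\ge1$, $q\ge2$. A \emph{marked cycle of type $(k,q)$} is a pair of sequences $(x_i)_{i\in\Z}$, $(z_i)_{i\in\Z}$ in $I$, with $x_{i+kq}=x_i$ and $z_{i+k}=z_i$, such that for every $i$:
\begin{itemize}
\item the set $\OO_i=\{x_j: j\equiv i \bmod k\}$ has $q$ elements;
\item $z_{i+1}=f_i(z_i)$, where $f_i:\R\to I$ sends $x_j$ to $x_{j+1}$ for $j\equiv i\bmod k$, is affine between neighbouring points of $\OO_i$, and is constant on the two remaining half-lines.
\end{itemize}
Note that $z_i\notin\OO_i$, since $z_i=x_j$ with $j\equiv i$ would give $x_{j+k}=z_{i+k}=x_j$. The tube $[\ell,u]$ \emph{pins} the marked cycle if for every $i$
\begin{equation}\label{eq:pin}
\ell(x_i)\ge x_{i+1}\ \text{ when } x_{i+1}>z_{i+1},\qquad u(x_i)\le x_{i+1}\ \text{ when } x_{i+1}<z_{i+1}.
\end{equation}
A \emph{marked $n$-cycle} is one of type $(k,q)$ with $n=kq$, where $k$ is a power of two (possibly $1$) and $q$ is odd or equal to $2$. Each $n\ge2$ has exactly one such factorization.
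\end{definition}

For odd $n$ this is simply a cycle of $n$ points with a fixed point $z$ of its connect-the-dots map. The main result of the paper is the following.

\begin{theorem}\label{th:main}
\leavevmode
\begin{enumerate}
\item If an enclosure forces $n$ and $n\triangleleft m$, then it forces $m$.
\item A tube forces $n\ge2$ if and only if it pins a marked $n$-cycle. If it pins none, then it encloses a self-map of the cube $I^{2n}$ with no $n$-periodic point.
\end{enumerate}
\end{theorem}

Geometrically, \eqref{eq:pin} says that the fibre over $x_i$ is thrown to $x_{i+1}$ or beyond it, as seen from the mark $z_{i+1}$. Nothing is asked of the other fibres, and $F$ is not assumed to have any periodic orbit. By (2), no test based on the tube $\Phi^F$ alone can detect more periods.

The reason behind Theorem~\ref{th:main} is that every tube has a one-dimensional model, given by the explicit formula \eqref{eq:g} below.

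\begin{theorem}\label{th:model}
For every tube $\Phi$ there is a continuous map $g:I\to I$ such that:
\begin{enumerate}
\item $\Per(F)\supset\Per(g)$ and $h(F)\ge h(g)$ for every $F$ enclosed by $\Phi$;
\item for every $\eps>0$, $\Phi_\eps$ encloses a self-map $G$ of a finite-dimensional cube with $\Per(G)=\Per(g)$ and $h(G)=h(g)$;
\item for every $\eps>0$ and $m\notin\Per(g)$, $\Phi_\eps$ encloses a planar map with no $m$-periodic point.
\end{enumerate}
\end{theorem}

This gives the optimal constant in the perturbation problem for self-maps of a cylinder.

\begin{corollary}\label{cor:radius}
For a continuous $f:I\to I$ and $n\ge2$ let
\[
\rho_n(f)=\sup\ \min_i\ \sgn(x_{i+1}-z_{i+1})\,\bigl(f(x_i)-x_{i+1}\bigr),
\]
where the supremum is over all marked $n$-cycles. If $0\le\eps<\rho_n(f)$, then every cylinder map with $|F_1(x,y)-f(x)|\le\eps$ for all $(x,y)$ has period $n$ and all periods $m\triangleright n$. If $\eps>\max\{\rho_n(f),0\}$, then some planar map satisfying this inequality has no $n$-periodic point.
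\end{corollary}

The proofs in \cite{Z1,GZ,GS} begin with a one-dimensional periodic orbit and turn its loops of intervals into covering relations. We use their covering relations, but we have no orbit to begin with. Instead we let the tube act on the set of all intervals, and find $g$ on the boundary of the set of intervals which never disappear. This resembles the construction of invariant unordered manifolds for monotone systems \cite{H}. The necessity of pinning is a statement of Wecken type, which we prove by an explicit construction. There are also Sharkovskii theorems for interval-valued maps, see \cite{AP,MS}. They concern periodic sequences with $x_{i+1}\in\Phi(x_i)$, which need not come from orbits of a given enclosed map.

The paper is organized as follows. Section~\ref{sec:1d} lists the one-dimensional results that we use. Section~\ref{sec:cov} deals with covering relations for tubes. The map $g$ is constructed and studied in Section~\ref{sec:model}, and the extremal maps in Section~\ref{sec:few}. The proofs are completed in Section~\ref{sec:main}. Section~\ref{sec:ex} contains examples.

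\subsection*{Notation:}
\begin{itemize}
\item An $n$-periodic point, or an $n$-cycle, has least period $n$. $\Per(F)$ is the set of least periods of $F$, and $h(F)$ is its topological entropy.
\item Intervals are compact and nonempty, and may be single points. $\langle a,b\rangle$ is the interval with endpoints $a,b$ in either order. Two intervals are \emph{nested} if one contains the other. Otherwise we write $J<J'$ when both endpoints of $J$ are smaller than the corresponding endpoints of $J'$.
\item $\pr_J(t)$ is the point of $J$ nearest to $t$. If $J\cap J'\ne\varnothing$ and $t\in J'$, then $\pr_J(t)\in J\cap J'$.
\end{itemize}

\section{Results from one-dimensional dynamics}\label{sec:1d}

Let $g:I\to I$ be continuous. A point $c$ \emph{follows} a cyclic sequence of intervals $(A_i)_{i\in\Z/m}$ if $g^m(c)=c$ and $g^i(c)\in A_i$ for all $i$. By the Itinerary Lemma \cite{BH}, such a point exists whenever $g(A_i)\supset A_{i+1}$ for all $i$. Besides this and Theorem~\ref{th:shar} we need two results.

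\begin{theorem}[Burns and Hasselblatt {\cite[Proposition 6.1]{BH}}]\label{th:BH}
Let $\OO$ be a $d$-cycle of $g$ and $d\triangleleft m$. There are intervals $(A_i)_{i\in\Z/m}$ with endpoints in $\OO$ such that $g(A_i)\supset A_{i+1}$ and every point following them is $m$-periodic.
\end{theorem}

\begin{theorem}[Misiurewicz \cite{M}, see also \cite{ALM}]\label{th:Mis}
If $0<\eta<h(g)$, there are integers $n,s$ with $\frac1n\log s>\eta$, a nondegenerate interval $A$, and subintervals $A_1,\dots,A_s$ of $A$ with disjoint interiors, such that $g^n(A_j)\supset A$ for all $j$.
\end{theorem}

\section{Covering relations for tubes}\label{sec:cov}

Throughout Sections~\ref{sec:cov}--\ref{sec:few} we fix a tube $\Phi=[\ell,u]$, extended to $\R$ by $\Phi(x)=\Phi(\pr_I(x))$.

\subsection{Inner images}
For an interval $J\subset\R$ put
\[
TJ=\bigl[\,\min_J u,\ \max_J\ell\,\bigr]\subset I .
\]
This set is empty if $\min_Ju>\max_J\ell$, and we let $T\varnothing=\varnothing$. The map $T$ preserves inclusions, and the two numbers defining $TJ$ depend continuously on $J$. If $TJ\neq\varnothing$, then $TJ$ meets $\Phi(x)$ for every $x\in J$. Also, $T\{x\}\ne\varnothing$ only if $\Phi(x)$ is a point, and then $T\{x\}=\Phi(x)$.

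\begin{definition}
The interval $K=[a,b]$ \emph{covers $L=[\alpha,\beta]$ with sign $+1$} if $u(a)\le\alpha$ and $\ell(b)\ge\beta$, and \emph{with sign $-1$} if $u(b)\le\alpha$ and $\ell(a)\ge\beta$. It is \emph{tight over $L$} if $K=\langle p,p'\rangle$ with
\[
u(p)=\alpha,\qquad \ell(p')=\beta,\qquad u>\alpha\text{ on }K\setminus\{p\},\qquad \ell<\beta\text{ on }K\setminus\{p'\}.
\]
\end{definition}

A tight interval over $L$ covers $L$ with some sign and satisfies $TK=L$.

\begin{lemma}\label{lem:tight}
\leavevmode
\begin{enumerate}
\item If $L\subset TJ$, then $J$ contains a tight interval over $L$.
\item Let $K$ be tight over $L$, and let $K'\subset K$ be an interval with $TK'\neq\varnothing$. Then $TK'=L$ only if $K'=K$. Moreover, $TK'\subset\inte L$ if and only if $K'\subset\inte K$.
\item Distinct tight intervals over the same $L$ have disjoint interiors.
\end{enumerate}
\end{lemma}

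\begin{proof}
For (1), choose $p,p'\in J$ with $u(p)\le\alpha$ and $\ell(p')\ge\beta$ as close to each other as possible. The strict inequalities in the definition follow from this choice. The equalities follow from continuity if $p\ne p'$, and from $\beta\le\ell(p)\le u(p)\le\alpha$ if $p=p'$. For (2), observe that $\alpha\in TK'$ exactly when $p\in K'$, and $\beta\in TK'$ exactly when $p'\in K'$. For (3), we have $u>\alpha$ and $\ell<\beta$ in the interior of either interval, so this interior contains no endpoint of the other one.
\end{proof}

\subsection{Loops}
An \emph{$m$-loop} is a sequence of intervals $(L_i)_{i\in\Z/m}$ with $L_{i+1}\subset TL_i$. The next lemma is a version of the theorem on loops of covering relations from \cite{Z1}. We include a proof because our inequalities are not strict.

\begin{lemma}\label{lem:loop}
If $(L_i)$ is an $m$-loop, then every $F$ enclosed by $\Phi$ has an orbit $(x_i,y_i)_{i\in\Z/m}$ with $x_i\in L_i$.
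\end{lemma}

\begin{proof}
Choose $K_i\subset L_i$ tight over $L_{i+1}$. Then $K_i$ covers $K_{i+1}$ with some sign $s_i$. Put $e_i=F_1(x_i,y_i)-x_{i+1}$. By Schauder's theorem the self-map
\[
(x_i,y_i)_i\longmapsto\bigl(\pr_{K_i}(x_i-s_ie_i),\ F_2(x_{i-1},y_{i-1})\bigr)_i
\]
of $\prod_i(K_i\times B)$ has a fixed point. At this point $s_ie_i>0$ would imply $x_i=\min K_i$, where the covering gives $s_ie_i\le0$. The case $s_ie_i<0$ is excluded in the same way. So all $e_i$ vanish.
\end{proof}

A \emph{reversing $k$-loop} is a sequence of nondegenerate intervals $(K_i)_{i\in\Z/k}$ in which $K_i$ covers $K_{i+1}$ with a sign $s_i$, and $s_0\cdots s_{k-1}=-1$. The following argument is in the spirit of Krasnosel'skii's cone theorems.

\begin{lemma}\label{lem:flip}
If $k$ is a power of two and there is a reversing $k$-loop, then $\Phi$ forces $2k$.
\end{lemma}

\begin{proof}
Let $F$ be enclosed by $\Phi$. Put $\sigma_0=1$ and $\sigma_{i+1}=s_i\sigma_i$, so that $\sigma_{i+k}=-\sigma_i$. For $i\in\Z/2k$ write $\sigma_iK_i=[a_i,b_i]$; then $a_{i+k}=-b_i$. The maps $\phi_i(\xi,y)=\sigma_{i+1}F_1(\sigma_i\xi,y)$ satisfy
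\[
\phi_i(a_i,y)\le a_{i+1},\qquad \phi_i(b_i,y)\ge b_{i+1}.
\]
Consider the space $\prod_{i}\bigl([a_i,\max\sigma_iI]\times B\bigr)$ of sequences $(\xi_i,y_i)$, and let $t=\max\{0,\min_i(b_i-\xi_i)\}$. By Schauder's theorem it contains a solution of
\[
\xi_{i+1}=\max\{a_{i+1},\ \phi_i(\xi_i+t,y_i)\},\qquad y_{i+1}=F_2(\sigma_i(\xi_i+t),y_i).
\]
If $t>0$, then $\xi_i+t=b_i$ for some $i$, whence $\xi_{i+1}\ge b_{i+1}$ and $t=0$. So $t=0$, which means that $\xi_j\ge b_j$ for some $j$. An equality $\xi_i=a_i$ would propagate to all indices, including $j$. Hence $\xi_i>a_i$ for all $i$, and $(\sigma_i\xi_i,y_i)_{i\in\Z/2k}$ is an orbit of $F$. If it repeated after $k$ steps, we would have $\xi_j=-\xi_{j+k}<-a_{j+k}=b_j$. So its least period divides $2k$ but not $k$, and therefore equals $2k$.
\end{proof}

\section{The model map}\label{sec:model}

\subsection{Critical intervals}

\begin{definition}
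An interval $J\subset\R$ is \emph{persistent} if $T^jJ\ne\varnothing$ for all $j$. It is \emph{critical} if it is persistent and its interior contains no persistent interval.
\end{definition}

Intervals belonging to a loop are persistent. If there are no persistent intervals, let $g$ be a constant map. There are then no loops, and Lemmas~\ref{lem:follow}, \ref{lem:periods} and \ref{lem:entropy} below are trivial, since Schauder's theorem provides fixed points. In the rest of this section we assume that persistent intervals exist.

A limit of persistent intervals is persistent, and so is any interval containing a persistent one. Hence for each $c\in\R$ there is a shortest persistent interval centred at $c$,
\[
J_c=[c-r(c),c+r(c)].
\]
The intervals $J_c$ are exactly the critical intervals. The function $r$ is $1$-Lipschitz, so both endpoints of $J_c$ are continuous and nondecreasing in $c$. Nested critical intervals share an endpoint. Consequently,
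\begin{equation}\label{eq:between}
J_c\subset J_{c'}\ \text{ and }\ e\in\langle c,c'\rangle\quad\Longrightarrow\quad J_c\subset J_e\subset J_{c'} .
\end{equation}

The interval $TJ_c$ is again critical. Indeed, suppose that its interior contains a persistent interval $L$. Then $J_c$ is nondegenerate, and by continuity $L\subset TJ$ for a slightly shorter concentric interval $J$. Thus $J$ is persistent, which is impossible. We define the continuous map $g:I\to I$ by
\begin{equation}\label{eq:g}
g(c)=\tfrac12\Bigl(\min_{J_c}u+\max_{J_c}\ell\Bigr),\qquad\text{so that}\qquad TJ_c=J_{g(c)} .
\end{equation}
If $\ell=u$, then $r=0$ and $g=\ell$. In general $g(c)$ need not lie in $\Phi(c)$.

\begin{lemma}\label{lem:follow}
If $(L_i)$ is an $m$-loop, then there is $c$ with $g^m(c)=c$ and $J_{g^i(c)}\subset L_i$ for all $i$.
\end{lemma}

\begin{proof}
The set $E_i=\{c:J_c\subset L_i\}$ is an interval containing the midpoint of $L_i$. For $c'\in E_{i+1}$ choose $K\subset L_i$ tight over $J_{c'}$. It is critical by Lemma~\ref{lem:tight}(2), so $K=J_c$ with $c\in E_i$ and $g(c)=c'$. Thus $g(E_i)\supset E_{i+1}$, and the Itinerary Lemma applies.
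\end{proof}

\subsection{Periods}

We shall use the following observation. If $TK_i=K_{i+1}$ and the sequence of intervals $(K_i)$ has least period $m$, then no two of $K_0,\dots,K_{m-1}$ are nested. Indeed, $K_i\subset K_{i+d}$ gives $K_i\subset K_{i+d}\subset\dots\subset K_{i+md}=K_i$.

\begin{lemma}\label{lem:periods}
The tube $\Phi$ forces every $m\in\Per(g)$.
\end{lemma}

\begin{proof}
For $m=1$ this is Schauder's theorem. Let $(c_i)$ be an $m$-cycle of $g$, $m\ge2$.

\emph{Case 1: $m=2k$ is a power of two.} For $i\in\Z/k$ name the two intervals $J_{c_i}$, $J_{c_{i+k}}$ as $J,J'$ in such a way that $TJ<TJ'$. Let $p$ minimize $u$ on $J$, let $p'$ maximize $\ell$ on $J'$, and put $K_i=\langle p,p'\rangle$. Then $p\notin J'$ and $p'\notin J$. Hence $p<p'$ if $J<J'$, and $p>p'$ if $J'<J$. The interval $K_i$ covers the convex hull of $TJ\cup TJ'$, which contains $K_{i+1}$. The sign is $+1$ or $-1$ according as $T$ preserves or reverses the order of the pair. Since $T^k$ exchanges the two intervals, $(K_i)$ is a reversing $k$-loop, and Lemma~\ref{lem:flip} applies.

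\emph{Case 2: $m$ is not a power of two.} Suppose that $m$ is not forced. We claim that $m=2d$, and that for every $m$-cycle $(c_i)$ of $g$ there is a $d$-cycle $(o_i)$ with
\begin{equation}\label{eq:double}
J_{c_i}\cap J_{c_{i+d}}=J_{o_i}\qquad\text{for all }i.
\end{equation}
Among the $m$-loops $(K_i)$ with $K_i\subset J_{c_i}$, choose by compactness one of least total length. By Lemma~\ref{lem:tight}(1), each $K_i$ is tight over $K_{i+1}$. Let $d$ be the least period of $(K_i)$.

Assume first that $d=m$. Apply Lemma~\ref{lem:loop} to an enclosed map with no $m$-periodic point. It gives a proper divisor $d'$ of $m$ such that $K_i\cap K_{i+d'}\ne\varnothing$ for all $i$. Name these two intervals $K,K'$ so that $TK<TK'$. They meet and are not nested, so each contains exactly one endpoint of the other. The endpoint of $K$ at which $u=\min TK$ is not in $K'$. So $K'$ contains the other one, at which $\ell=\max TK$. Likewise $K$ contains the endpoint of $K'$ at which $u=\min TK'$. Therefore
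\[
T(K\cap K')\supset[\min TK',\max TK]=TK\cap TK'.
\]
Thus $(K_i\cap K_{i+d'})$ is a loop of smaller total length, a contradiction.

Hence $d<m$. Each $K_i$ is a persistent subinterval of a critical interval, so it is critical, and $K_i=J_{o_i}$ for a $d$-cycle $(o_i)$. Each of the $m/d$ intervals $J_{c_{i+jd}}$ contains $K_i$ and shares an endpoint with it, and no two of them are nested. So there are exactly two, one sharing the left and one the right endpoint. This proves the claim.

In particular $g$ has a $d$-cycle $\OO$, and $d\triangleleft m$ because $d$ is not a power of two. Take the intervals $A_i$ from Theorem~\ref{th:BH}, an $m$-cycle $(c_i)$ following them, and $(o_i)$ as in \eqref{eq:double}. Since $(o_i)$ has period $d$, we have $o_i\notin A_i$ for some $i$. So an endpoint $e\in\OO$ of $A_i$, $e\ne o_i$, lies in $\langle o_i,c_i\rangle$. By \eqref{eq:between}, $J_{o_i}\subsetneq J_e\subset J_{c_i}$. Applying $T^d$ we also get $J_e\subset J_{c_{i+d}}$, which contradicts \eqref{eq:double}.
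\end{proof}

\subsection{Entropy}

\begin{lemma}\label{lem:entropy}
If $\Phi$ encloses $F$, then $h(F)\ge h(g)$.
\end{lemma}

\begin{proof}
Let $0<\eta<h(g)$ and apply Theorem~\ref{th:Mis}. Passing from $(n,s)$ to $(ln,s^l)$ with $l$ large, we may assume that $\frac1n\log(s-2)>\eta$. For an interval $E$ let $\hat E$ be the interval $\bigcup_{c\in E}J_c$. Then $T^n\hat A_j\supset\hat A$ for all $j$.

No critical interval contains $\hat A$. Otherwise each $J_c$ with $c\in A$ would share an endpoint with $\hat A$. Then $A$ would be a union of two intervals, on each of which $c\mapsto J_c$ is monotone with respect to inclusion. On each of them the endpoints of $J_{g^l(c)}=T^lJ_c\subset I$ would be monotone in $c$. So the variation of $g^l$ on $A$ would be at most $2|I|$ for all $l\ge1$. But the variation of $g^{ln}$ on $A$ is at least $s^l|A|$.

Put $K_j^n=\hat A$, and for $i=n-1,\dots,0$ choose $K_j^i\subset T^i\hat A_j$ tight over $K_j^{i+1}$. If $A_j$ lies to the left of $A_{j'}$, then $\hat A_j\cap\hat A_{j'}\subset J_c$ for $c=\max A_j$. An equality $K_j^0=K_{j'}^0$ would thus give $\hat A\subset J_{g^n(c)}$. So the intervals $K_j^0$ are distinct, and by Lemma~\ref{lem:tight}(2) no two are nested. Hence at most two of them contain an endpoint of $\hat A$. Discard those, and choose an interval $W\subset\inte\hat A$ containing the others.

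For the remaining $j$ put $L_j^n=W$ and choose $L_j^i\subset K_j^i$ tight over $L_j^{i+1}$. By Lemma~\ref{lem:tight}(2), $L_j^i\subset\inte K_j^i$. For $j\ne j'$ take the largest $i$ with $K_j^i\ne K_{j'}^i$. Lemma~\ref{lem:tight}(3) gives $L_j^i\cap L_{j'}^i=\varnothing$. Let $\delta>0$ be the least of the distances between these pairs of intervals.

Any concatenation of $l$ of the chains $(L_j^0,\dots,L_j^{n-1})$ is a loop. By Lemma~\ref{lem:loop}, $F$ has $(s-2)^l$ orbits, any two of which are at least $\delta$ apart at some time less than $ln$. Hence $h(F)\ge\frac1n\log(s-2)>\eta$.
\end{proof}

\section{Maps with few periodic points}\label{sec:few}

\subsection{A map whose $n$-cycles are pinned}

\begin{lemma}\label{lem:delay}
Let $n=kq$, $q\ge2$. If $\Phi$ pins no marked cycle of type $(k,q)$, then it encloses a self-map of $I^{2n}$ with no $n$-periodic point.
\end{lemma}

\begin{proof}
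For a sequence $w=(w_i)_{i\in\Z/n}$ of points $w_i=(x_i,z_i)\in I^2$ put
\[
\bar z_i=\frac1q\sum_{j=0}^{q-1}z_{i+jk},\qquad
\delta=\frac1{|I|}\min\{|x_i-x_{i+jk}|: i\in\Z/n,\ 0<j<q\}\in[0,1].
\]
When $\delta>0$, the maps $f_i$ of Definition~\ref{def:pin} are defined and depend continuously on $w$. Let
\[
\Psi(w)=\Bigl(\pr_{\Phi(x_0)}(\bar z_1),\ (1-\delta)\bar z_1+\delta f_0(\bar z_0)\Bigr)\in I^2,
\]
where the last term is $0$ if $\delta=0$. Since $f_0$ takes values in $I$, the map $\Psi$ is continuous. Thus
\[
G(w_0,w_{-1},\dots,w_{1-n})=(\Psi(w),w_0,\dots,w_{2-n})
\]
is a self-map of $I^{2n}$ enclosed by $\Phi$.

An $n$-periodic point of $G$ yields a sequence $w$ of least period $n$ such that for all $i$
\[
x_{i+1}=\pr_{\Phi(x_i)}(\bar z_{i+1}),\qquad z_{i+1}=(1-\delta)\bar z_{i+1}+\delta f_i(\bar z_i).
\]
The right-hand side of the second equation does not change when $i$ is replaced by $i+k$. So $\bar z_i=z_i=z_{i+k}$. If $x_i=x_{i+jk}$ with $0<j<q$, the first equation shows that $w$ repeats after $jk<n$ steps. Hence $\delta>0$, and the second equation becomes $z_{i+1}=f_i(z_i)$. Finally, the first equation gives $x_{i+1}=\ell(x_i)$ if $x_{i+1}>z_{i+1}$, and $x_{i+1}=u(x_i)$ if $x_{i+1}<z_{i+1}$. So $w$ is a pinned marked cycle of type $(k,q)$, contrary to the assumption.
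\end{proof}

\subsection{Realization of the model}\label{ss:real}

Fix $\eps>0$ and put $T_\eps J=[\min_Ju+\eps,\max_J\ell-\eps]$, which again may be empty. We build a skew product over $g$ on a band, and then make its fibres collapse to points.

\begin{lemma}\label{lem:band}
There are a continuous family of intervals $(V_c)_{c\in I}$, a continuous map $R:I^2\to I$ and an integer $M\ge2$ such that for all $x,c\in I$:
\begin{enumerate}
\item $x\in V_{R(x,c)}$, and $R(x,c)=c$ if $x\in V_c$;
\item $V_{g(c)}\subset I$, and $V_{g(c)}$ meets $\Phi_\eps(x')$ for every $x'\in V_c$;
\item $T_\eps^MV_c=\varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
If there are no persistent intervals, take $V_c=I$ and $R(x,c)=c$. Otherwise choose $\lambda\in(0,1)$ with $(1-\lambda)|I|\le\eps$ and put $V_c=[c-\lambda r(c),c+\lambda r(c)]$.

The maps $c\mapsto c\pm\lambda r(c)$ are increasing homeomorphisms of $\R$. So $\{c\in\R:x\in V_c\}$ is an interval which contains $x$ and depends continuously on $x$. Let $R(x,c)$ be its point nearest to $c$. Then $R(x,c)\in\langle x,c\rangle\subset I$, and (1) holds.

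For $x'\in V_c$ the interval $\Phi(x')$ meets $J_{g(c)}\subset I$, and every point of $J_{g(c)}$ is within $\eps$ of $V_{g(c)}$. This gives (2).

The set $T_\eps V_c$ lies in $\inte J_{g(c)}$, so it is empty or not persistent. Since $T_\eps J\subset TJ$, the increasing open sets $\{c:T_\eps^MV_c=\varnothing\}$, $M\ge2$, cover $I$. Compactness gives (3).
\end{proof}

\begin{lemma}\label{lem:collapse}
There is a continuous $\tau:I\to I$ such that $\tau(c)\in V_{g^M(c)}$ and $\tau(g(c))\in\Phi_\eps(\tau(c))$, with the following property. If $(c_i)_{i\ge1-M}$ is an orbit of $g$, $x_0\in V_{c_0}$ and
\[
x_{j+1}=\pr_{\Phi_\eps(x_j)}\bigl(\tau(c_{j+1-M})\bigr)\qquad(0\le j<M),
\]
then $x_M=\tau(c_0)$.
\end{lemma}

\begin{proof}
For an interval $J$ let $\alpha=\min_Ju+\eps$, $\beta=\max_J\ell-\eps$ and $SJ=[\min\{\alpha,\beta\},\beta]$. This interval depends continuously on $J$ and meets $\Phi_\eps(x)$ for every $x\in J$. If it is nondegenerate, then so is $J$, and $SJ=T_\eps J$. Define continuous families of intervals by
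\[
Y_0(c)=V_c,\qquad Y_{j+1}(c)=\pr_{Y_j(g(c))}\bigl(SY_j(c)\bigr)\subset Y_j(g(c)).
\]
We claim that
\begin{equation}\label{eq:meets}
x\in Y_j(c)\quad\Longrightarrow\quad\Phi_\eps(x)\text{ meets both }Y_j(g(c))\text{ and }Y_{j+1}(c).
\end{equation}
For a given $j$, the second assertion follows from the first by projecting a point of $\Phi_\eps(x)\cap SY_j(c)$ onto $Y_j(g(c))$. The first assertion is Lemma~\ref{lem:band}(2) when $j=0$. For $j\ge1$ it follows from the second assertion for $j-1$ and $g(c)$, because $Y_j(c)\subset Y_{j-1}(g(c))$. This proves \eqref{eq:meets} by induction.

If $Y_{j+1}(c)$ is nondegenerate, then so is $Y_j(c)$, and $Y_{j+1}(c)\subset T_\eps Y_j(c)$. By Lemma~\ref{lem:band}(3), $Y_M(c)$ is therefore a single point, which we call $\tau(c)$. We have $\tau(c)\in Y_0(g^M(c))\subset I$, and $\tau(g(c))\in\Phi_\eps(\tau(c))$ by \eqref{eq:meets}.

For $0\le j<M$ the point $\tau(c_{j+1-M})$ lies in $Y_M(c_{j+1-M})\subset Y_{j+1}(c_0)$. So \eqref{eq:meets} shows that $x_j\in Y_j(c_0)$ implies $x_{j+1}\in Y_{j+1}(c_0)$. Hence $x_M\in Y_M(c_0)$.
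\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{th:model}]
Part (1) consists of Lemmas~\ref{lem:periods} and \ref{lem:entropy}. For the other parts we use the objects of Subsection~\ref{ss:real}. For $x\in V_c$ and $v\in I$ put
\[
P(x,c,v)=\pr_{\Phi_\eps(x)}\bigl(\pr_{V_{g(c)}}(\tau(v))\bigr)\in\Phi_\eps(x)\cap V_{g(c)} .
\]
If $g^{M-1}(v)=c$, then $\tau(v)\in V_{g(c)}$ and the inner projection can be omitted. We write $\bar c=R(x,c)$.

(2) Define a self-map of $I^{M+1}$, enclosed by $\Phi_\eps$, by
\[
G(x,c,v_1,\dots,v_{M-1})=\bigl(P(x,\bar c,v_{M-1}),\,g(\bar c),\,\bar c,\,v_1,\dots,v_{M-2}\bigr).
\]
Let $x_i,c_i$ be the first two coordinates of $G^i(w)$. For $i\ge1$ we have $x_i\in V_{c_i}$, hence $\bar c_i=c_i$ and $c_{i+1}=g(c_i)$. For $i\ge M$ the remaining coordinates are $c_{i-1},\dots,c_{i+1-M}$, and Lemma~\ref{lem:collapse} gives $x_{i+M}=\tau(c_i)$. The continuous maps
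\[
\pi(w)=c_M,\qquad \iota(c)=\bigl(\tau(c),g^M(c),g^{M-1}(c),\dots,g(c)\bigr)
\]
therefore satisfy
\[
\pi\circ G=g\circ\pi,\qquad G\circ\iota=\iota\circ g,\qquad \iota\circ\pi=G^{2M},\qquad \pi\circ\iota=g^{2M}.
\]
So $\pi$ is a bijection between the periodic points of $G$ and of $g$ which preserves least periods. Also, each of the two maps has as a factor the restriction of the other one to a compact invariant set containing the image of its $2M$-th iterate. Such a restriction has full entropy, so $h(G)=h(g)$.

(3) Choose $\nu\ge0$ with $\nu\equiv1-M\bmod m$, and define the planar map
\[
G(x,c)=\bigl(P(x,\bar c,g^\nu(\bar c)),\,g(\bar c)\bigr).
\]
On an $m$-cycle $(x_i,c_i)$ of $G$ we have $x_i\in V_{c_i}$, $c_{i+1}=g(c_i)$ and $g^\nu(c_i)=c_{i+1-M}$. By Lemma~\ref{lem:collapse}, $x_i=\tau(c_{i-M})$. Hence $(c_i)$ has least period $m$, that is, $m\in\Per(g)$.
\end{proof}

It remains to pass from pinned cycles to the model. The loop in the next proof is modelled on those in the standard proofs of Theorem~\ref{th:shar}, see \cite{ALM,BH}.

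\begin{lemma}\label{lem:dich}
Suppose that $\Phi$ pins a marked cycle of type $(k,q)$. Then at least one of the following holds:
\begin{enumerate}
\item $q$ is even and there is a reversing $k$-loop;
\item there is $c\in I$ with $g^{kq}(c)=c\ne g^k(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $n=kq$. The mark $z_i=f_{i-1}(z_{i-1})$ lies in the convex hull of $\OO_i$ but not in $\OO_i$. So it is an interior point of an interval $A_i$ joining two neighbouring points of $\OO_i$. The map $f_i$ is affine and nonconstant on $A_i$; let $s_i$ be the sign of its slope. By \eqref{eq:pin}, for $v,v'\in\OO_i$,
\begin{equation}\label{eq:key}
f_i(v)<z_{i+1}<f_i(v')\quad\Longrightarrow\quad\langle v,v'\rangle\text{ covers }[f_i(v),f_i(v')]\supset A_{i+1}.
\end{equation}
In particular $A_i$ covers $A_{i+1}$ with sign $s_i$. Call an index $i$ a \emph{crossing} if
\[
\sgn(x_{i+1}-z_{i+1})\ne s_i\sgn(x_i-z_i).
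\]

Suppose that there are no crossings, and let $s=s_0\cdots s_{k-1}$. Then $\sgn(x_{jk}-z_0)=s^j\sgn(x_0-z_0)$ for all $j$. Since $\OO_0$ has points on both sides of $z_0$, we get $s=-1$. Taking $j=q$ shows that $q$ is even. So (1) holds with the loop $(A_i)$.

Suppose now that there is a crossing. Call $i$ \emph{inner} if $x_i$ is an endpoint of $A_i$. Inner indices are not crossings, and there are $2k$ of them modulo $n$. Take the last inner index preceding some crossing, and shift the numbering so that it becomes $0$. Let $N\ge1$ be the first crossing after it. None of $1,\dots,N$ is inner, so $N\le n-2k$.

Let $p_i$ be the endpoint of $A_i$ on the same side of $z_i$ as $x_i$, and let $p_i'$ be the other endpoint. Put
\[
L_i=\langle p'_i,x_i\rangle\quad(0\le i<N),\qquad L_N=\langle p_N,x_N\rangle,\qquad L_i=A_i\quad(N<i\le n).
\]
Then $L_0=A_0=L_n$. For $i<N$ the points $f_i(p_i')$ and $x_{i+1}$ lie on opposite sides of $z_{i+1}$, so \eqref{eq:key} gives $TL_i\supset\langle p'_{i+1},x_{i+1}\rangle\supset L_{i+1}$. The points $f_N(p_N)$ and $x_{N+1}$ lie on opposite sides of $z_{N+1}$, so $TL_N\supset A_{N+1}$. Thus $(L_i)$ is an $n$-loop. By Lemma~\ref{lem:follow} there is an orbit $(c_i)$ of $g$ with $c_n=c_0$ and $J_{c_i}\subset L_i$.

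Assume that $c_k=c_0$. Then $J_{c_N}\subset L_N\cap L_{N+k}=L_N\cap A_N=\{p_N\}$. Let $N\le i<N+k$ and suppose that $J_{c_i}=\{v\}$ with $v\in\OO_i$. Then $J_{c_{i+1}}=\Phi(v)$ is a single point of $A_{i+1}$. By \eqref{eq:pin}, this point is $f_i(v)$ or lies beyond $f_i(v)$ as seen from $z_{i+1}$. As $f_i(v)\notin\inte A_{i+1}$, it is $f_i(v)$. By induction, writing $p_N=x_j$ with $j\equiv N\bmod k$, we get $x_{j+k}=c_{N+k}=c_N=x_j$. This is impossible, so (2) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(2) Lemma~\ref{lem:delay} gives the necessity and the last assertion. Conversely, let $\Phi$ pin a marked $n$-cycle, of type $(k,q)$. If $q=2$, then Lemma~\ref{lem:dich} gives a reversing $k$-loop or $2k\in\Per(g)$. So $n$ is forced, by Lemma~\ref{lem:flip} or Lemma~\ref{lem:periods}. If $q$ is odd, then $g$ has a period $n'$ which divides $kq$ but not $k$. Thus $n'=k'q'$ with $k'\mid k$, $q'\mid q$ and $q'>1$, so $n'=n$ or $n'\triangleleft n$. By Theorem~\ref{th:shar}, $n\in\Per(g)$, and $n$ is forced by Lemma~\ref{lem:periods}.

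(1) First let a tube $\Phi$ force $n$, and let $n\triangleleft m$. We may assume that $m>1$. If $n$ is not a power of two, we have just seen that $n\in\Per(g)$. Then $m\in\Per(g)$, so $m$ is forced. If $n$ is a power of two, then $m=2k$ is a smaller power of two. By Lemma~\ref{lem:delay}, $\Phi$ pins a marked cycle of type $(k,n/k)$. By Lemma~\ref{lem:dich}, either there is a reversing $k$-loop, or $g$ has a period which is a power of two not less than $2k$. In the latter case $2k\in\Per(g)$. In both cases $m$ is forced.

Now let an arbitrary enclosure $U$ force $n$, and let it enclose $F$. The tube $\Phi^F$ lies in $U$, so it forces $n$ too. Hence it forces $m$, and $F$ has an $m$-periodic point.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:radius}]
The tube $[f(x)-\eps,f(x)+\eps]\cap I$ pins a marked cycle exactly when the minimum in the definition of $\rho_n(f)$ is at least $\eps$. The first assertion thus follows from Theorem~\ref{th:main}. For the second, take $\max\{\rho_n(f),0\}<\eps'<\eps$. The tube corresponding to $\eps'$ does not force $n$, so $n$ is not a period of its model. Apply Theorem~\ref{th:model}(3) with $\eps-\eps'$ in place of $\eps$.
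\end{proof}

For open enclosures it is enough to test the hypothesis of Theorem~\ref{th:main}(1) in the plane.

\begin{corollary}\label{cor:open}
Let $U$ be an enclosure such that $\{(x,t):t\in U(x)\}$ is open in $I\times\R$. If every planar map enclosed by $U$ has period $n$, then $U$ forces $n$ and all $m\triangleright n$.
\end{corollary}

\begin{proof}
Let $U$ enclose $F$, and let $g$ be the model of $\Phi^F$. By compactness $\Phi^F_\eps$ lies in $U$ for some $\eps>0$. Theorem~\ref{th:model}(3) gives $n\in\Per(g)$. Now use Theorems~\ref{th:shar} and \ref{th:model}(1).
\end{proof}

\begin{remark}
Theorem~\ref{th:main} involves no loss of $\eps$, but it uses maps of dimension $2n$. We have not decided whether Corollary~\ref{cor:open} holds for all enclosures, or whether the map in Theorem~\ref{th:model}(2) can be taken planar. Our extremal maps are not required to be injective, so we make no claim of sharpness for planar diffeomorphisms.
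\end{remark}

\section{Examples of application}\label{sec:ex}

\subsection{Cycles of slabs}
Let $F$ be a cylinder map and let $(C_i)_{i\in\Z/n}$ be pairwise disjoint subintervals of $I$. Assume one of the following:
\begin{enumerate}
\item $F_1(C_i\times B)\subset C_{i+1}$ for all $i$;
\item for all $i$, $F_1\le\min C_{i+1}$ on the fibre over one endpoint of $C_i$, and $F_1\ge\max C_{i+1}$ on the fibre over the other one.
\end{enumerate}
Then $\Phi^F$ forces $n$, by Schauder's theorem in the first case and by Lemma~\ref{lem:loop} in the second. So $F$ has all periods $m\triangleright n$. Case (1) contains the theorem on contracting grids from \cite{GZ} and its version for compact maps from \cite{GS}, with inclusions that need not be strict. Case (2) is its counterpart for a cycle of saddle type.

\subsection{Period three and the tent map}
A marked $3$-cycle consists of points $p<p'<p''$ in one of two cyclic orders, and the mark is then unique. By Theorem~\ref{th:main}, a tube forces all periods if and only if there are $p<p'<p''$ in $I$ satisfying one of the systems
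\begin{align}
u(p)&\le p', & \ell(p')&\ge p'', & u(p'')&\le p; \label{eq:3a}\\
\ell(p)&\ge p'', & u(p')&\le p, & \ell(p'')&\ge p'. \label{eq:3b}
\end{align}

Let $f(x)=1-|2x-1|$ on $I=[0,1]$, and consider the tube of radius $\eps\ge0$ around $f$. System \eqref{eq:3b} gives $f(p')<\min\{f(p),f(p'')\}$, which contradicts concavity. System \eqref{eq:3a} gives $f(p')>\max\{f(p),f(p'')\}$, so $p<\frac12<p''$. It then reads
\[
2p+\eps\le p',\qquad p''\le f(p')-\eps,\qquad 2-2p''+\eps\le p .
\]
Eliminating $p$ and $p''$ gives $7\eps\le p'+4f(p')-4\le\frac12$. For $\eps=\frac1{14}$ the points $\frac3{14},\frac12,\frac{13}{14}$ are a solution. We obtain

\begin{theorem}
Every cylinder map over $[0,1]$ with $\bigl|F_1(x,y)-(1-|2x-1|)\bigr|\le\frac1{14}$ has periodic points of all periods. This is false for every larger constant, already for planar maps.
\end{theorem}

\subsection{The line is not enough}
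Planar maps cannot be replaced by interval maps in Corollary~\ref{cor:open}. Let $I=[-2,2]$, let $u$ be the piecewise affine function with nodes
\[
u(-2)=\tfrac12,\qquad u(-1)=-2,\qquad u(-\tfrac12)=u(1)=2,\qquad u(2)=-\tfrac12,
\]
and let $\ell(x)=-u(-x)$. Then $\ell\le u$, with equality for $|x|\ge1$.

\begin{theorem}
For $\Phi=[\ell,u]$, every continuous $\phi:I\to I$ with $\phi(x)\in\Phi_{1/10}(x)$ has all periods. Nevertheless, for every $\eps>0$, $\Phi_\eps$ encloses a planar map with no $3$-periodic point.
\end{theorem}

\begin{proof}
We have $\phi(1)\ge\frac{19}{10}$ and $\phi(\frac{19}{10})<0$. If $\phi(0)\le1$, the points $0,1,\frac{19}{10}$ satisfy \eqref{eq:3a} for the tube $[\phi,\phi]$. Otherwise $\phi(0)\ge-1$, and symmetrically the points $-\frac{19}{10},-1,0$ satisfy \eqref{eq:3b}. So $\phi$ has all periods.

Suppose that \eqref{eq:3a} holds for $\Phi$. Then $\ell(p')>p'$, so $p'<-\frac97$ or $\frac12<p'<\frac97$. In the first case $u(p)>u(p')=\ell(p')>p'$. In the second case $p\ge u(p'')\ge-\frac12$, so $u(p)\ge\frac97>p'$. Both contradict \eqref{eq:3a}. By symmetry \eqref{eq:3b} has no solution either. Hence $\Phi$ does not force $3$, so $3\notin\Per(g)$, and Theorem~\ref{th:model}(3) applies.
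\end{proof}

\end{document}
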